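\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\E{\mathcal E}
\newcommand\Oc{\mathcal O}
\newcommand\Ii{\mathcal I}
\newcommand\Pj{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\End{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\newtheorem*{ch}{Cayley--Hamilton formula (CH)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Rigidity of ACM bundles on a general quintic]{A short proof of the rigidity of rank 2 ACM bundles on a general quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J60, 14J32, 13C14}

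\begin{abstract}
Chiantini and Madonna showed that stable arithmetically Cohen--Macaulay bundles of rank 2 on a general quintic threefold are infinitesimally rigid. We deduce their theorem from two matrix identities: the Cayley--Hamilton formula in size 2 and the derivative of a matrix factorization.
\end{abstract}
\maketitle

\section{Introduction}

This note is about first order deformations of rank 2 bundles on a smooth quintic hypersurface $X\subset\Pj^4$. The bundles in question are the following.

\begin{definition}
A vector bundle $\E$ on $X$ is \emph{arithmetically Cohen--Macaulay (ACM)} when $H^1(\E(k))=H^2(\E(k))=0$ for every $k\in\ZZ$.
\end{definition}

A bundle $\E$ is \emph{infinitesimally rigid} when $H^1(\End(\E))=0$. Tyurin conjectured that this holds for every stable rank 2 bundle on a general quintic. Ottaviani observed that the restriction of the Horrocks--Mumford bundle is a counterexample (see \cite[\S1]{CM} for both). Chiantini and Madonna showed that the conjecture is nevertheless true for ACM bundles, and our purpose is to give a short proof of their result.

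\begin{theorem}[{\cite[Theorem 1.3]{CM}}]\label{main}
There is a non-empty Zariski open set of smooth quintics $X\subset\Pj^4$ on which every stable ACM bundle of rank 2 is infinitesimally rigid.
\end{theorem}

The original proof starts from Madonna's splitting criterion \cite{Mad} and lists the possible Chern classes. It then computes, case by case, the sections of the normal bundle of an associated arithmetically Gorenstein curve. It relies on the Buchsbaum--Eisenbud structure theorem, on the unobstructedness of such curves, and on a formula of Kleppe and Mir\'o-Roig.

The work closest to ours is the later proof of Mohan Kumar, Rao and Ravindra \cite[Theorem 1.1(3)]{MRR1}. It has no cases, needs no stability, and covers all degrees $\geq5$. For a quintic, they show that $H^2(\End(\E))$ consists of the multiples $g\kappa$ of a single class $\kappa$ by quintic forms $g$, and that these multiples vanish when $X$ is general. For the first step they take the second exterior power of a presentation matrix $A$ of $\E$, and compute cohomology along a filtration of its cokernel, a sheaf on the doubled hypersurface. For the second, they construct families of ACM bundles, pass to an \'etale multisection, push a first order deformation of $\E$ forward to $\Pj^4$, and relate the resulting extension to $\kappa$ through the self-duality of the resolution.

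We keep this two-step plan, which is theirs, but replace each step by an identity between matrices. Let $f$ be an equation of $X$ and let $AB=f\cdot\id$ be the matrix factorization associated with $\E$.
\begin{enumerate}
\item In any rank, every element of $H^2(\End(\E))$ has the form $\kappa\varphi$ with $\varphi:\E(-5)\to\E$, and $\kappa\varphi=\varphi\kappa$. In rank 2 the Cayley--Hamilton formula then gives $2\kappa\varphi=\tr(\varphi)\kappa$.
\item If $f$ is general, the equation $AB=f\cdot\id$ can be differentiated in the direction of any quintic $g$. The result, $A'B+AB'=g\cdot\id$, gives $g\kappa=0$.
\end{enumerate}
No curves, exterior powers of the resolution, Pfaffians or families of bundles occur in the proof. To our knowledge the argument in (1) is new.

Matrix factorizations, and the degree 2 operator behind $\kappa$ together with its naturality, are found in Eisenbud's paper \cite{Eis}; we prove the little that we need. Differentiating a factorization is the familiar way of seeing that the partial derivatives of $f$ act on it null-homotopically (see e.g.\ \cite{Dyc}). In (2) the derivative is taken along the space of quintics instead.

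\section{Generalities}

The ground field is $\CC$. We put $S=\CC[x_0,\dots,x_4]$, so that $S_5$ is the space of quintic forms, and we write $\Oc$ for $\Oc_{\Pj^4}$. A morphism of sheaves keeps its name when it is twisted or restricted.

Let $X=\{f=0\}$ be a smooth quintic. Its Picard group is generated by $\Oc_X(1)$, its canonical bundle is trivial, $\Oc_X$ is ACM, and $S_5\to H^0(\Oc_X(5))$ is onto. By Serre duality the dual of an ACM bundle $\E$ is ACM. Hence
\begin{equation}\label{acm}
\Ext^1_X(\E,L)=\Ext^2_X(\E,L)=0\quad\text{if $L$ is a direct sum of line bundles.}
\end{equation}

A rank 2 bundle $\E$ with first Chern class $c_1\in\ZZ$ satisfies $\E^\vee\cong\E(-c_1)$. Twisting does not change $\End(\E)$, so we may always arrange that $c_1\in\{0,-1\}$. In that case stability means $H^0(\E)=0$.

We use Mumford's regularity theorem \cite[Lecture 14]{Mum}: if $H^i(\E(r-i))=0$ for all $i>0$, then the $S$-module $H^0_*(\E)=\bigoplus_kH^0(\E(k))$ is generated in degrees $\leq r$.

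Given a class and a morphism
\[
\xi\in H^2(\End(\E)(-5))=\Ext^2_X(\E,\E(-5)),\qquad \varphi:\E(-5)\to\E,
\]
we denote by $\xi\varphi$ and $\varphi\xi$ the images of $\xi$ in $H^2(\End(\E))$ under the sheaf maps $u\mapsto u\varphi$ and $u\mapsto\varphi u$. In terms of extensions, they are the pull-back and the push-out of $\xi$ along $\varphi$. When $\varphi=g\cdot\id$, both equal $g\xi$.

Lastly, polarizing the identity $u^2=\tr(u)u+\frac12(\tr(u^2)-\tr(u)^2)\id$ gives:

\begin{ch}
If $u,v$ are $2\times2$ matrices over a commutative $\CC$-algebra, then
\[
uv+vu-\tr(v)\,u=\tr(u)\,v+\bigl(\tr(uv)-\tr(u)\tr(v)\bigr)\id.
\]
\end{ch}

\section{Resolutions of ACM bundles on a quintic threefold}\label{res}

In this section $X=\{f=0\}$ is any smooth quintic and $\E$ is an ACM bundle on $X$.

The finitely generated $S$-module $H^0_*(\E)$ has depth 4, hence projective dimension 1 by the Auslander--Buchsbaum formula. Its minimal free resolution gives an exact sequence on $\Pj^4$:
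\begin{equation}\label{resol}
0\to F_1=\bigoplus_{i=1}^n\Oc(-b_i)\xrightarrow{\ A\ }F_0=\bigoplus_{i=1}^n\Oc(-a_i)\xrightarrow{\ \pi\ }\E\to0.
\end{equation}

\begin{lemma}\label{finite}
As $X$ runs over all smooth quintics, and $\E$ over the stable rank 2 ACM bundles on $X$ with $c_1\in\{0,-1\}$, only finitely many pairs $(F_0,F_1)$ occur.
\end{lemma}

\begin{proof}
By stability $H^0(\E(k))=0$ for $k\leq0$, so $a_i\geq1$. By duality $h^3(\E(1))=h^0(\E(-c_1-1))=0$. Thus Mumford's theorem applies with $r=4$, and $a_i\leq4$.

The rest is the degree count of \cite[Lemma 3.3]{MRR1}. Since $\E$ has rank 2 on $X$, the form $\det A$ is a non-zero constant times $f^2$, so $\sum(b_i-a_i)=10$. Reorder the columns of $A$ so that no diagonal entry is zero. By minimality $b_i-a_i\geq1$ for all $i$. Hence $n\leq10$ and $a_i<b_i\leq a_i+10$.
\end{proof}

Since $f$ annihilates $\E$, there is a map $B:F_0(-5)\to F_1$ with
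\[
AB=f\cdot\id.
\]
Both $A$ and $B$ are injective, and $ABA=fA$ gives $BA=f\cdot\id$. The kernel of the restriction of $A$ to $X$ is therefore
\[
A^{-1}\bigl(fF_0(-5)\bigr)/fF_1(-5)=BF_0(-5)/BAF_1(-5)\cong\E(-5).
\]
So we have an exact sequence on $X$:
\begin{equation}\label{four}
0\to\E(-5)\xrightarrow{\ \iota\ }F_1|_X\xrightarrow{\ A\ }F_0|_X\xrightarrow{\ \pi\ }\E\to0,
\qquad \iota\pi=B.
\end{equation}
Let $\kappa\in\Ext^2_X(\E,\E(-5))$ be its class.

\begin{lemma}\label{kappa}
The map
\[
\Hom(\E(-5),\E)\to H^2(\End(\E)),\qquad\varphi\mapsto\kappa\varphi,
\]
is onto, and it kills every $\varphi$ which factors through $\pi:F_0|_X\to\E$. Moreover $\kappa\varphi=\varphi\kappa$ for all $\varphi$.
\end{lemma}

\begin{proof}
Cut \eqref{four} into two short exact sequences at the image $G$ of $A$, and apply $\Hom_X(\E(-5),-)$. Our map is the composite of the connecting homomorphisms
\[
\Hom(\E(-5),\E)\to\Ext^1_X(\E(-5),G)\to\Ext^2_X(\E(-5),\E(-5)).
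\]
Both are onto by \eqref{acm}, and the first kills the image of $\Hom(\E(-5),F_0|_X)$.

For the last claim, recall that \eqref{resol} comes from a free resolution of $H^0_*(\E)$. So $\varphi$ lifts to maps $\varphi_j:F_j(-5)\to F_j$ with $\pi\varphi_0=\varphi\pi$ and $A\varphi_1=\varphi_0A$. Then $A\varphi_1B=f\varphi_0=AB\varphi_0$, whence $\varphi_1B=B\varphi_0$. On $X$ this reads $\varphi_1\iota\pi=\iota\varphi\pi$, so $\varphi_1\iota=\iota\varphi$. Thus $(\varphi,\varphi_1,\varphi_0,\varphi)$ is a morphism from the twist of \eqref{four} by $-5$ to \eqref{four}. It follows that the push-out $\varphi\kappa$ equals the pull-back $\kappa\varphi$.
\end{proof}

The next statement is, in degree 0, the cyclicity result of \cite[Corollary 2.3]{MRR1}.

\begin{proposition}\label{cyclic}
If $\E$ has rank 2, then $\kappa\varphi=\frac12\tr(\varphi)\kappa$ for every $\varphi:\E(-5)\to\E$. Consequently $H^2(\End(\E))=S_5\cdot\kappa$.
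\end{proposition}

\begin{proof}
By (CH), the sheaf map
\[
\End(\E)(-5)\to\End(\E),\qquad u\mapsto u\varphi+\varphi u-\tr(\varphi)u,
\]
factors through $(\varphi,\id):\Oc_X(-5)\oplus\Oc_X\to\End(\E)$. Line bundles on $X$ have no $H^2$, so this map induces zero on $H^2$. In particular $\kappa\varphi+\varphi\kappa=\tr(\varphi)\kappa$. Both claims now follow from Lemma \ref{kappa}.
\end{proof}

\section{Deformations of matrix factorizations and the rigidity theorem}

It remains to see that $S_5\cdot\kappa=0$ when $f$ is general.

\begin{proposition}\label{derive}
Fix two direct sums of line bundles $F_0,F_1$ on $\Pj^4$. There is a non-empty Zariski open set $U\subset S_5$ with the following property. Let $f\in U$, and let $A:F_1\to F_0$ and $B:F_0(-5)\to F_1$ be any maps with $AB=f\cdot\id$. Then for every $g\in S_5$ there are maps $A':F_1\to F_0$ and $B':F_0(-5)\to F_1$ such that
\begin{equation}\label{leibniz}
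A'B+AB'=g\cdot\id.
\end{equation}
\end{proposition}

\begin{proof}
The triples $(A,B,f)$ with $AB=f\cdot\id$ form a closed subset of the finite dimensional vector space $\Hom(F_1,F_0)\times\Hom(F_0(-5),F_1)\times S_5$. Write this subset as a finite union of smooth locally closed subvarieties $Z_j$. By generic smoothness \cite[III.10.7]{Har}, there is a non-empty open set $U\subset S_5$ such that each projection $Z_j\to S_5$ has surjective differential at all points lying over $U$ (possibly there are none).

So if $(A,B,f)\in Z_j$ and $f\in U$, every $g\in S_5$ is the last component of a vector $(A',B',g)$ tangent to $Z_j$ at that point. Differentiating $AB=f\cdot\id$ along this vector gives \eqref{leibniz}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Intersect the open set of smooth quintics with the open sets $U$ attached to the finitely many pairs of Lemma \ref{finite}. Take $f$ in this intersection, and let $\E$ be a stable rank 2 ACM bundle on $X=\{f=0\}$, twisted so that $c_1\in\{0,-1\}$.

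Let $g\in S_5$. Proposition \ref{derive} applies to the maps $A,B$ associated with $\E$. Restrict \eqref{leibniz} to $X$ and compose with $\pi$. Since $\pi A=0$ and $B=\iota\pi$, we find
\[
g\pi=\pi A'\iota\pi.
\]
As $\pi$ is onto, $g\cdot\id_\E=\pi A'\iota$. This map factors through $\pi$, so $g\kappa=0$ by Lemma \ref{kappa}.

Proposition \ref{cyclic} now gives $H^2(\End(\E))=0$. Since $\omega_X$ is trivial and $\End(\E)$ is self-dual, Serre duality gives $H^1(\End(\E))=0$.
\end{proof}

\begin{remark}\label{unstable}
Stability served only to bound from below, in Lemma \ref{finite}, the least integer $m$ with $H^0(\E(m))\neq0$. One can do without it by a known argument (compare \cite{Mad} and \cite[Lemma 3.3]{MRR1}).

Sums of line bundles are infinitesimally rigid, so let $\E$ be an indecomposable rank 2 ACM bundle with $c_1\in\{0,-1\}$. A non-zero section of $\E(m)$ vanishes on no divisor, by the choice of $m$. It does vanish somewhere, since extensions of line bundles on $X$ split. Its zero scheme is thus a locally complete intersection curve $C$, with
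\[
0\to\Oc_X\to\E(m)\to\Ii_C(c_1+2m)\to0,\qquad\omega_C=\Oc_C(c_1+2m).
\]
The sequence gives $H^1(\Ii_C)=0$, so $h^0(\Oc_C)=1$ and
\[
(c_1+2m)\deg C=-2\chi(\Oc_C)\geq-2.
\]
Hence $m\geq-1$ and $h^3(\E(3))=h^0(\E(-c_1-3))=0$. The proof of Lemma \ref{finite} now works with $-1\leq a_i\leq6$. Therefore Theorem \ref{main} holds for all rank 2 ACM bundles, as was first shown in \cite{MRR1}.
\end{remark}

On a general hypersurface of degree at least 6 in $\Pj^4$ more than rigidity is true: every rank 2 ACM bundle splits \cite{MRR2}. That theorem requires further arguments, which we do not address here.

\end{document}
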